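\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathtt{I}}
\newcommand{\Hh}{\mathtt{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tr}{\tilde r}
\newcommand{\td}{\tilde d}

\title{Minimax Recovery of Invariant and Heterogeneous Latent Factors\\ Across Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multi-environment factor model of Gu, Liao and Cai. Covariates of dimension $d$ from $K$ environments load on invariant factors through a shared matrix and on heterogeneous factors through environment-specific matrices. We determine how accurately a learned projection can extract each block from a new observation. With $r$ factors, order $n$ samples per environment, signal-to-noise ratio $\lambda$, heterogeneity gap $\epsilon$ and a common noise level, the minimax error for the heterogeneous factors, when below a constant, is
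\[
\frac1{\sqrt\lambda}+\frac1\lambda\sqrt{\frac dn}+\frac1{\lambda\sqrt\epsilon}+\sqrt{\frac r{nK\lambda\epsilon}}+\frac1{n\lambda\epsilon}\sqrt{\frac{dr}K}.
\]
For the invariant factors one adds $\sqrt{r/n}$. The upper and lower bounds match, up to an additive $\log K$ in $r$, whenever $n\gtrsim(r+\log K)\log K$, $d\gtrsim r+\log K$ and $\epsilon\le1/12$. The noise may be sub-Gaussian with unknown correlations. The rate is free of the condition number of the loadings, and it can vanish even when the loading spaces cannot be estimated consistently. It is attained by a polynomial-time cross-fitted estimator, whose guarantee improves on the previous one throughout the range of the latter.
\end{abstract}

\section{Introduction}

A predictor built on latent factors can be moved between sites only if the factors carry the same meaning at each site. Gu, Liao and Cai \cite{GLC} formalized this requirement through a factor model in which part of the loading matrix is shared across environments. Their ATLAS procedure begins with an unsupervised stage that separates the factors with shared loadings from the others. Every later stage inherits the error of this one.

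Their bound on that error has three limitations. It grows with the condition number of the loadings. It contains the squared error of estimating the loading spaces, a term that does not vanish as environments are added. It also applies only when those spaces can be estimated accurately. It was not known which of these features belong to the problem and which to the method. This paper addresses the following question.
\begin{quote}\centering\it
What is the smallest error with which invariant and heterogeneous factors can be separated?
\end{quote}

\subsection{The problem under study}

\paragraph{Model.} In each environment $e\in[K]$, $K\ge2$, we observe i.i.d.\ copies of
\begin{equation}\label{eq:model}
X_e=B_eF_e+U_e\in\R^d,\qquad B_e=[B,A_e]\in\R^{d\times r_e},\qquad F_e=(F_{\I,e}^\top,F_{\Hh,e}^\top)^\top .
\end{equation}
Samples from different environments are independent. The matrix $B$ has $r_\I\ge1$ columns and is common to all environments. As in \cite{GLC}, the ranks $r_e$ are known. Put $r=\max_er_e$, $\nu_e=\nu_{\min}(B_e)>0$ and $\sigma_e^2=\|\mathrm{Cov}(U_e)\|>0$. The signal-to-noise ratio is any number $\lambda$ with $0<\lambda\le\min_e\nu_e^2/\sigma_e^2$. We distinguish the \emph{condition number} from the \emph{noise imbalance}:
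\[
\kappa_e=\frac{\|B_e\|^2}{\nu_e^2},\qquad \omega_e=\frac{\lambda\max_{e'}\sigma_{e'}^2}{\nu_e^2}.
\]
Since $\lambda\sigma_{e'}^2\le\nu_{e'}^2\le\nu_{\min}(B)^2\le\|B_e\|^2$, we always have $\omega_e\le\kappa_e$. If the noise level is the same in all environments, then $\omega_e\le1$ however large $\kappa_e$ is. A gap $\epsilon\in(0,1]$, defined in Condition~\ref{c:gap}, measures how far the heterogeneous loading spaces are from sharing a direction.

\paragraph{Estimation goal.} We seek matrices $\hat\Phi_{\I,e}$ and $\hat\Phi_{\Hh,e}$ such that, for a new observation,
\begin{equation}\label{eq:errors}
Q_\I\hat\Phi_{\I,e}^\top X_e-F_{\I,e}\qquad\text{and}\qquad Q_{\Hh,e}\hat\Phi_{\Hh,e}^\top X_e-F_{\Hh,e}
\end{equation}
are small in every direction. The matrices $Q_\I$ and $Q_{\Hh,e}$ account for the unavoidable ambiguity of the factors, and $Q_\I$ may not depend on $e$.

\paragraph{The known bound.} For a confidence parameter $t\ge1$, let $\tr=r+\log K+t$ and $\td=d+\log K+t$. Suppose the signal-to-noise ratio is of order $\lambda$ in every environment. The main estimation theorem of \cite[Section 4.2]{GLC} bounds the two errors in \eqref{eq:errors} by constant multiples of
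\begin{equation}\label{eq:glc}
\frac1{\sqrt\lambda}+\sqrt{\frac\tr n}+\sqrt{\kappa_e}\,\delta_{\rm GLC}\Big(1+\sqrt{\frac{\kappa_e\tr}n}\Big)
\qquad\text{and}\qquad\frac1{\sqrt\lambda}+\sqrt{\kappa_e}\,\delta_{\rm GLC},
\end{equation}
where\footnote{We take the dependence on $\epsilon$ from Appendix C.1 of \cite{GLC}. Their main text omits the factor $1\wedge K\epsilon^2$ in the first term. This is immaterial for constant $\epsilon$, but by Theorem~\ref{t:lower} some such factor is needed as $\epsilon\to0$.}
\[
\delta_{\rm GLC}=\sqrt{\frac\tr{n\lambda(1\wedge K\epsilon^2)}}+\frac1{\lambda\epsilon}+\frac\td{n\lambda(\epsilon\wedge K\epsilon^2)} .
\]
Its hypotheses imply that $\tr/n$, $1/(\lambda\epsilon)$ and $\td/(n\lambda\epsilon)$ are small.

\subsection{New contributions}

\begin{itemize}
\item We replace $\kappa_e$ by $\omega_e$ and improve each term of $\delta_{\rm GLC}$ (Theorem~\ref{t:upper}). In particular, the second-order term drops from at least $d/(n\lambda\epsilon)$ to $\sqrt{dr/K}/(n\lambda\epsilon)$, which vanishes as $K$ grows.
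\item We show that accurate loading estimation is unnecessary. For constant $\epsilon$, the requirement $n\gtrsim d/\lambda$ becomes $n\gtrsim d/\lambda^2$, and this cannot be weakened.
\item We prove a lower bound for every term of the new rate, including its dependence on $K$, $\epsilon$, $r$ and the noise imbalance (Theorem~\ref{t:lower}).
\end{itemize}

\subsection{Related work and comparisons}

The model and the error criterion come from \cite{GLC}, which builds on the diversified projections of \cite{FL}. So does the idea of using uncorrelatedness to remove $F_\Hh$ from the estimate of $F_\I$.

The shared space $\col(B)$ is the target in JIVE and AJIVE \cite{Lock,Feng} and in personalized PCA \cite{SK}, where the gap $\epsilon$ is called misalignment. Yang and Ma \cite{YM} proved a lower bound for this target that contains the analogue of $\sqrt{r/(nK\lambda\epsilon)}$. Their upper bound for AJIVE has a second-order term that persists as $K\to\infty$; see also \cite{LL}.

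The closest result is that of Song, Yang and Ma \cite{SYM}. They treat two views with i.i.d.\ Gaussian noise of known variance, under the analogue of $d\lesssim n\lambda$. For comparable ranks they find the minimax rate for the shared space, with no condition number. Their two gap-dependent terms correspond to the case $K=2$ of the last two terms of our rate, and the second-order one is due to them. They also work with the near-null space of a debiased Gram matrix. Their lower bound rotates the shared direction inside a known plane while hiding the individual direction, and Appendix~\ref{s:sep} uses this mechanism. Our setting differs in that the target is the factors, $K$ is arbitrary, the noise covariance is unknown, and $d\gg n\lambda$ is allowed. Their correction relies on spiked-matrix formulas for white noise, which are not available here.

Our estimator combines several older devices: the cross-data-matrix SVD of \cite{YA}, split-sample instruments \cite{AK}, a Neumann recursion run on independent batches \cite{ABH}, and a variance criterion from multiset canonical analysis \cite{Ket}.

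\subsection{Road map and notation}

Section~\ref{s:method} describes the estimator, Section~\ref{s:theory} states the results, and Section~\ref{s:disc} lists what remains open. The appendices contain all proofs.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\nu_{\min}$ for the smallest singular value. A random vector $Y$ is sub-Gaussian with parameter $s$ if $\E e^{v^\top Y}\le e^{s^2\|v\|^2/2}$ for all $v$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $c_1$ in Condition~\ref{c:reg}. A matrix is \emph{well conditioned} if all its singular values are $\asymp1$. For families of matrices $Y=(Y_e)$ and $Y'=(Y'_e)$, products such as $YY'$ are taken environment by environment, $\bar Y$ is the average over $e$, and
\[
\|Y\|_{\av}^2=\Big\|\frac1K\sum_eY_e^\top Y_e\Big\|,\qquad\|Y\|_{\max}=\max_e\|Y_e\|,\qquad
\langle Y,Y'\rangle=\frac1K\sum_e(Y_e-\bar Y)^\top(Y'_e-\bar Y').
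\]
In $\langle Y,Y'\rangle$ it suffices to centre either one of the two arguments.

\section{Method}\label{s:method}

The procedure has an integer parameter $k\ge0$ and uses at most $26n$ observations per environment. Every batch called \emph{fresh} is disjoint from all the others. Singular matrices, which do not arise on the events we consider, may be inverted in the Moore--Penrose sense.

\subsection{Estimating factor proxies and loadings}

\paragraph{Step 1. Probes.} For each $e$ and each $j\in\{0,1,2,3\}$, take two fresh data matrices $\mathbf X_1,\mathbf X_2\in\R^{n\times d}$. Let $\hat U\hat\Lambda\hat V^\top$ be the top-$r_e$ SVD of $\mathbf X_1\mathbf X_2^\top/n$, and set
\[
\Theta_e^j=n^{-1/2}\mathbf X_2^\top\hat V\hat\Lambda^{-1/2},\qquad\Phi_e^j=\Theta_e^j\hat\Lambda^{-1/2}.
\]
We call $\Theta_e^j$ a \emph{probe}. For $j=0$ we write simply $\Theta_e$, $\Phi_e$ and $\hat\Lambda_e$. The vector $\Phi_e^\top X_e$ is a proxy for all of $F_e$. What remains is to find which of its directions are invariant.

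\paragraph{Step 2. Instrumented loadings.} For each $e$ and each $j\in\{1,2,3\}$, we regress $X_e$ on the proxy, with $(\Phi_e^j)^\top X_e$ as the instrument. Take fresh batches $\mathcal B_*$ and $\mathcal B_0$ of size $n$, and $\mathcal B_1,\dots,\mathcal B_k$ of sizes $n_l=\lceil2^{l-k}n+n/k\rceil$. For each batch let
$\hat C_l=|\mathcal B_l|^{-1}\sum_{i\in\mathcal B_l}X_iX_i^\top\Phi_e^j$ and $\hat J_l=\Phi_e^\top\hat C_l$. Compute
\[
\hat L_0=\hat C_0\hat J_0^{-1},\qquad
\hat L_l=\hat L_{l-1}+(\hat C_l-\hat L_{l-1}\hat J_l)\hat J_*^{-1}\quad(1\le l\le k),\qquad
\hat\Gamma_e^j=\hat L_k\hat\Lambda_e^{-1/2}.
\]
The three matrices $\hat\Gamma_e^j$ estimate the same basis $\Gamma_e$ of $\col(B_e)$. The $k$ corrections damp the finite-sample bias of the ratio $\hat L_0$, which would not average out across environments.

\subsection{Aligning the environments}

A vector lies in $\col(B)$ exactly when it equals $\Gamma_ev_e$ for every $e$. We therefore look for families $v=(v_e)\in\bigoplus_e\R^{r_e}$ that make $\langle\Gamma v,\Gamma v\rangle$ vanish. This space carries the Euclidean norm $\|\cdot\|_{\av}$.

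\paragraph{Step 3. Search space.} Define $(\mathcal Av)_{e'}=K^{-1}\sum_e\Theta_{e'}^\top\hat\Gamma_e^3v_e$. Let $\mathcal V_0$ be spanned by the right singular vectors of $I-\mathcal A$ with singular values at most $1/2$. Let $V=(V_e)$, with $V_e\in\R^{r_e\times m}$, be an orthonormal basis of $\mathcal A\mathcal V_0$, so that $K^{-1}\sum_eV_e^\top V_e=I_m$.

\paragraph{Step 4. Cross-fitted alignment.} Let $\hat{\mathcal L}$ be the symmetric part of the $m\times m$ matrix $\langle\hat\Gamma^1V,\hat\Gamma^2V\rangle$. Set $\hat r_\I=r_\I$ if this is known. Otherwise let $\hat r_\I$ be the number of eigenvalues of $\hat{\mathcal L}$ that are at most a threshold $\mu$. Let $\hat O$ contain the bottom $\hat r_\I$ eigenvectors, and put $\hat h_e=\hat\Lambda_e^{-1/2}V_e\hat O$. Choose $e_*$ to maximize $\nu_{\min}(\hat\Lambda_e)$, and multiply every $\hat h_e$ on the right by $(\hat h_{e_*}^\top\hat h_{e_*})^{-1/2}$.

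\paragraph{Step 5. Projections.} Let $\hat\Omega_e$ be the second moment matrix of $\Phi_e^\top X_e$ on one of the batches $\mathcal B_0$. Let $\hat h_{e,\perp}$ be an orthonormal basis of $\col(\hat h_e)^\perp$. Output
\[
\hat\Phi_{\Hh,e}=\Phi_e\hat h_{e,\perp},\qquad
\hat\Phi_{\I,e}=\Phi_e\hat\Omega_e^{-1}\hat h_e(\hat h_e^\top\hat\Omega_e^{-1}\hat h_e)^{-1}.
\]

\section{Theory}\label{s:theory}

\subsection{Estimation errors for the two blocks of factors}

The following conditions are implied by those of the theorem in \cite{GLC}.

\begin{condition}\label{c:reg}
There is $c_1\ge2$ such that, for every $e$, the eigenvalues of $\Sigma_{F,e}=\mathrm{Cov}(F_e)$ lie in $[1/c_1,c_1]$ and $F_e$ is sub-Gaussian with parameter $\sqrt{c_1}$. Conditionally on $F_e$, the noise $U_e$ is sub-Gaussian with parameter $\sqrt{c_1}\,\sigma_e$, and so has mean zero.
\end{condition}

\begin{condition}\label{c:gap}
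For every $e$, $\E F_{\I,e}F_{\Hh,e}^\top=0$. The projections $P_{\Hh,e}$ onto $\col(B_e)\cap\col(B)^\perp$ satisfy $\|K^{-1}\sum_eP_{\Hh,e}\|\le1-\epsilon$.
\end{condition}

Define the single-environment error $\delta_0$, the effective number of environments $K_k$, and the separation error $\delta_1$ by
\begin{equation}\label{eq:rates}
\delta_0=\frac1{\sqrt\lambda}+\frac1\lambda\sqrt{\frac\td n},\qquad
K_k=K\wedge\frac{16^k}{\delta_0^2},\qquad
\delta_1=\frac1{\lambda\sqrt\epsilon}+\sqrt{\frac\tr{nK_k\lambda\epsilon}}+\frac1{n\lambda\epsilon}\sqrt{\frac{\td\,\tr}{K_k}} .
\end{equation}

\begin{theorem}\label{t:upper}
Assume Conditions \ref{c:reg} and \ref{c:gap}. There are constants $C_1,C_2$, depending only on $c_1$, with the following property. Let $t\ge1$ and $0\le k\le K$, and suppose that
\[
n\ge C_1(k+1)\tr,\qquad\delta_0+\delta_1\le1/C_1 .
\]
If $r_\I$ is unknown, take $\mu\in[C_2\epsilon\delta_1,\epsilon/C_2]$. Then, with probability at least $1-e^{-t}$, we have $\hat r_\I=r_\I$, and there are matrices $Q_\I$ and $Q_{\Hh,e}$, with singular values in $[1/C_2,C_2]$, for which the following holds. In every environment with $\sqrt{\omega_e}\,\delta_1\le1/C_1$, the errors \eqref{eq:errors} are, given the training data, sub-Gaussian with parameters
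\[
\delta_{F_\I}=C_2\Big(\delta_0+\sqrt{\omega_e}\,\delta_1+\sqrt{\tr/n}\Big)\qquad\text{and}\qquad\delta_{F_\Hh}=C_2\big(\delta_0+\sqrt{\omega_e}\,\delta_1\big).
\]
\end{theorem}

The choice $k=\lceil\log_{16}K\rceil$ gives $K_k=K$ and needs no knowledge of the model. In the environments that the theorem excludes, the stated error would be at least a constant. When $\epsilon\asymp1$ we have $\delta_1\lesssim\delta_0$ already for $k=0$, which gives a simple special case.

\begin{corollary}\label{c:simple}
Assume Conditions \ref{c:reg} and \ref{c:gap} with $\epsilon\asymp1$, and let the noise levels $\sigma_e$ be comparable. If $\tr/n$ and $\delta_0$ are below a small constant, then for all $K$ and all condition numbers
\[
\delta_{F_\Hh}\lesssim\frac1{\sqrt\lambda}+\frac1\lambda\sqrt{\frac\td n},\qquad
\delta_{F_\I}\lesssim\frac1{\sqrt\lambda}+\frac1\lambda\sqrt{\frac\td n}+\sqrt{\frac\tr n}.
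\]
\end{corollary}

\begin{remark}[Comparison with \eqref{eq:glc}]
Under the hypotheses of \cite{GLC}, $\delta_0\asymp\lambda^{-1/2}$ and $1/K_0\lesssim1/K+1/\lambda$. A term-by-term comparison then shows that $\delta_1$ is small and that $\delta_1\lesssim\delta_{\rm GLC}$, already for $k=0$. As $\omega_e\le\kappa_e$, Theorem~\ref{t:upper} is never worse than \eqref{eq:glc} by more than a constant.

The gain can be polynomial even when $\kappa_e$, $\epsilon$ and $r$ are constants. Ignoring logarithms, for $\lambda\asymp d$ the bound \eqref{eq:glc} on the heterogeneous factors is $d^{-1/2}+n^{-1}$, while ours is $d^{-1/2}$. For $\lambda\asymp\sqrt d$, the bound \eqref{eq:glc} needs $n\gtrsim\sqrt d$, while ours is $d^{-1/4}+n^{-1/2}$ with no relation between $n$ and $d$.
\end{remark}

\begin{remark}[Ideas of the proof]
Three points drive the analysis. First, a probe can have a large norm when $d\gg n\lambda$, but it acts as a bounded matrix against anything of low rank computed from other data. Second, Step 3 reduces a problem with $\sum_er_e$ unknowns to one with $O(r)$ unknowns, spread evenly over the environments. This lets the quadratic noise in Step 4 average out. Third, every bound is linear in the target $(\Theta_e^\top B)_e$, which is never normalized. This is why no condition number appears.
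\end{remark}

\subsection{Lower bound and minimax rate}

Fix $d$, $K$, $r_\I\ge1$ and $r_\Hh\ge1$, and let $r_e=r=r_\I+r_\Hh$ for all $e$. Let $\mathcal P(\lambda,\epsilon,\omega)$ consist of the models \eqref{eq:model} that satisfy Conditions \ref{c:reg} and \ref{c:gap}, have signal-to-noise ratio $\lambda$, and have $\max_e\omega_e\le\omega$. For $b\in\{\I,\Hh\}$ and $\Phi\in\R^{d\times r_b}$, define the loss in the first environment by
\[
\ell_b(\Phi)=\inf_Q\sup_{\|v\|=1}\Big(\E\big[v^\top(Q\Phi^\top X_1-F_{b,1})\big]^2\Big)^{1/2}.
\]
This loss is at most the sub-Gaussian parameter of the error, and it does not require alignment across environments. Let $\delta_0^\star$ and $\delta_1^\star$ be the quantities in \eqref{eq:rates} with $(\tr,\td,K_k)$ replaced by $(r,d,K)$, and put
\[
\delta^\star_\Hh=\delta_0^\star+\sqrt\omega\,\delta_1^\star,\qquad\delta_\I^\star=\delta^\star_\Hh+\sqrt{r/n}.
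\]

\begin{theorem}\label{t:lower}
There are universal constants $c,C>0$ with the following property. Let $\lambda\ge1$, $\omega\ge1$, $\epsilon\le1/12$, $n\ge r$ and $d\ge C(r+\log K)$. Let $b\in\{\I,\Hh\}$, and let $\hat\Phi$ be any estimator based on $26n$ observations per environment. Then there is a Gaussian model in $\mathcal P(\lambda,\epsilon,\omega)$ under which
\[
\mathbb P\big\{\ell_b(\hat\Phi)\ge c\,(1\wedge\delta_b^\star)\big\}\ge1/2 .
\]
\end{theorem}

Let $\mathfrak M_b$ be the infimum of those $\delta$ for which some estimator has $\mathbb P\{\ell_b(\hat\Phi)>\delta\}\le1/3$ throughout $\mathcal P(\lambda,\epsilon,\omega)$.

\begin{corollary}\label{c:minimax}
In the setting of Theorem~\ref{t:lower}, suppose that $n\ge C_3(r+\log K)\log\big(3+K(1\wedge\delta_0^\star)^2\big)$ for a large constant $C_3=C_3(c_1)$. Then $\mathfrak M_b\gtrsim1\wedge\delta_b^\star$, and the reverse inequality holds with $r$ replaced by $r+\log K$. In particular, if $\log K\lesssim r$, then
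\[
\mathfrak M_\Hh\asymp1\wedge\delta_\Hh^\star,\qquad\mathfrak M_\I\asymp1\wedge\delta_\I^\star .
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{t:lower}. For the upper bound, apply Theorem~\ref{t:upper} with $t=2$ and the least $k\ge0$ such that $16^k\ge K\delta_0^2$. If one of its smallness conditions on $\delta_0$ or $\delta_1$ fails, then the claimed bound is a constant, and $Q=0$ gives $\ell_b\le\sqrt{c_1}$.
\end{proof}

Thus the factor $\sqrt{\kappa_e}$ in \eqref{eq:glc} cannot simply be deleted, because the noise levels may differ. Its correct replacement is $\sqrt{\omega_e}$. The term $1/(\lambda\sqrt\epsilon)$ survives even with infinite data, because the noise covariance is unknown.

\section{Discussion}\label{s:disc}

\paragraph{The remaining range.} When $n$ is within a factor $\log K$ of $r+\log K$, Theorem~\ref{t:upper} still applies, but possibly with $K_k<K$. This affects the order of the bound only if $K\gg\delta_0^{-2}$. For $\omega\asymp1$ it further requires $\epsilon\ll\delta_0$, since otherwise the extra terms are $O(\delta_0)$. We do not know the minimax rate in this window. We also do not prove that the additive $\log K$ is needed. Theorem~\ref{t:lower} concerns arbitrary estimators of linear maps, which are the objects used in \cite{GLC}.

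\paragraph{Later stages and practice.} Theorem~\ref{t:upper} has the form that the supervised stages of ATLAS take as input, namely sub-Gaussian errors and well-conditioned ambiguity matrices. We have not reanalyzed those stages. The sample splitting is designed for the proof, and we make no claim about constants or empirical performance.

\appendix

\section{Proof of Theorem \ref{t:upper}}

Choose units so that $\max_e\sigma_e=1$. Then $\nu_{\min}(B)\ge\max_e\nu_e\ge\sqrt\lambda$ and $\omega_e=\lambda/\nu_e^2$. The constant $C_1$ is chosen last, so $\delta_0$, $\delta_1$ and $(k+1)\tr/n$ are as small as we need. Put
\[
\rho=\sqrt\lambda\,\delta_0=1+\sqrt{\frac\td{n\lambda}},\qquad\tau=\sqrt{\frac\tr{nK_k}},\qquad a=\rho\tau+\lambda^{-1/2},\qquad g=\tau\sqrt{\td/n}+a^2 .
\]
From \eqref{eq:rates} and $\tr\le\td$,
\begin{equation}\label{eq:ag}
a\le\sqrt{\lambda\epsilon}\,\delta_1,\qquad g\le2\lambda\epsilon\delta_1,\qquad\rho^2\sqrt{\tr/n}\lesssim\sqrt{\td/n}.
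\end{equation}
For the last inequality, note that $\frac{\td}{n\lambda}\le\delta_0\sqrt{\td/n}$.

We use $O(K^3)$ concentration inequalities, each with failure probability $e^{-u}$, where $u=t+3\log K+O(1)\lesssim\tr$. They therefore hold together with probability at least $1-e^{-t}$. An inequality that involves matrices computed from other batches is applied conditionally on those batches. The lemmas below are understood in this sense, each being invoked only for the specific matrices named in the proofs. A matrix is \emph{thin} if it has $O(r)$ columns. \emph{Fold $j$} consists of all batches used with index $j$ in Steps 1 and 2.

\begin{lemma}\label{l:conc}
Let $(x_i,y_i)\in\R^p\times\R^q$, $i\le N$, be i.i.d., with $x_i$ and $y_i$ sub-Gaussian with parameters $s$ and $s'$. Then $\|[x_1,\dots,x_N]\|\lesssim s\sqrt{N+p+u}$. If $N\ge q+u$, then also
\[
\Big\|\frac1N\sum_ix_iy_i^\top-\E x_1y_1^\top\Big\|\lesssim ss'\sqrt{\frac{p+q+u}N}.
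\]
\end{lemma}

\begin{proof}
The first bound is the usual net argument \cite[Section 4.4]{Ver}. For $p\le N$, the second follows from the same argument and Bernstein's inequality, since a product of two sub-Gaussian variables is sub-exponential. For $p>N$ it follows from the first bound, applied to both samples.
\end{proof}

\subsection{Step 1: the probes}

Write $B_e=W_eR_e$, where $R_e=(B_e^\top B_e)^{1/2}$ and $W_e$ has orthonormal columns.

\begin{lemma}\label{l:probe}
Let $\Theta=\Theta_e^j$ and $\Phi=\Phi_e^j$, with associated matrix $\hat\Lambda$. Then $\nu_{\min}(\hat\Lambda)\asymp\nu_e^2$, the matrices $W_e^\top\Theta$ and $B_e^\top\Phi$ are well conditioned, $\|\Theta\|\lesssim\rho$, and $\sigma_e\|\Phi\|\lesssim\delta_0$. For a thin $Y$ independent of this probe,
\begin{equation}\label{eq:inc}
\|\Theta^\top Y\|\lesssim\|W_e^\top Y\|+\lambda^{-1/2}\|Y\|\lesssim\|Y\|.
\end{equation}
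For any other probe $\Theta'$, from any environment, and a deterministic matrix $S$,
\begin{equation}\label{eq:pair}
\|\Theta^\top S\Theta'\|\lesssim\|S\|.
\end{equation}
\end{lemma}

\begin{proof}
Drop $e$, and let $P^\perp=I-WW^\top$. For $i=1,2$, let $\mathbf F_i$ and $\mathbf U_i$ be the factor and noise matrices of $\mathbf X_i$. Then
\[
\mathbf X_i=\sqrt n\,T_iRW^\top+\mathbf U_iP^\perp,\qquad T_i=(\mathbf F_i+\mathbf U_iWR^{-1})/\sqrt n .
\]
By Lemma~\ref{l:conc}, $\mathbf F_i/\sqrt n$ is well conditioned and $\|\mathbf U_iWR^{-1}\|\lesssim\sqrt{n/\lambda}$. So $T_i$ is well conditioned. We have
\[
\mathbf X_1\mathbf X_2^\top/n=T_1R^2T_2^\top+E,\qquad E=\mathbf U_1P^\perp\mathbf U_2^\top/n .
\]
Now $\|\mathbf U_2\|\lesssim\sigma\sqrt{n+d}$. Given $\mathbf U_2$, the rows of $nE$ are i.i.d.\ sub-Gaussian vectors in $\R^n$ with parameter $O(\sigma\|\mathbf U_2\|)$. Hence $\|E\|\lesssim\sigma^2\sqrt{1+d/n}\le\nu^2\delta_0$, and Weyl's inequality gives $\nu_{\min}(\hat\Lambda)\asymp\nu^2$.

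Let $G=T_2^\top\hat V$. The two singular vector equations read
\[
T_1R^2G\hat\Lambda^{-1}=\hat U-E\hat V\hat\Lambda^{-1},\qquad\hat V=T_2R^2T_1^\top\hat U\hat\Lambda^{-1}+E^\top\hat U\hat\Lambda^{-1}.
\]
The first shows that $R^2G\hat\Lambda^{-1}$ is well conditioned. The second shows that $\hat V$ is within $O(\delta_0)$ of a matrix with columns in $\col(T_2)$, so $G$ is well conditioned.

For positive definite $S_1,S_2$ we have the Heinz-type inequality $\|S_1^{1/2}GS_2^{1/2}\|^2\le\|G\|\,\|S_1GS_2\|$. Indeed, the left side is the spectral radius of $G^\top S_1GS_2$. Applying it to $(R^2,G,\hat\Lambda^{-1})$ and to $(\hat\Lambda,G^{-1},R^{-2})$ shows that $RG\hat\Lambda^{-1/2}$ is well conditioned. Finally,
\[
\Theta=WRG\hat\Lambda^{-1/2}+n^{-1/2}P^\perp\mathbf U_2^\top\hat V\hat\Lambda^{-1/2}.
\]
Thus $W^\top\Theta=RG\hat\Lambda^{-1/2}$ and $B_e^\top\Phi=R^2G\hat\Lambda^{-1}$, and the bounds on $\|\Theta\|$ and $\|\Phi\|$ follow. Lemma~\ref{l:conc} gives $\|\mathbf U_2P^\perp Y\|\lesssim\sigma\sqrt n\|Y\|$, which proves \eqref{eq:inc}. Applying \eqref{eq:inc} first to $\Theta$ and then to $\Theta'$,
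\[
\|\Theta^\top S\Theta'\|\lesssim\|\Theta'^\top S^\top W\|+\lambda^{-1/2}\rho\|S\|\lesssim\|S\|.\qedhere
\]
\end{proof}

\subsection{Step 2: the loadings}

Define
\[
\Gamma_e=W_e(\Theta_e^\top W_e)^{-1},\qquad N_e=I-\Gamma_e\Theta_e^\top,\qquad D_e=\sigma_e\hat\Lambda_e^{-1/2},\qquad\Sigma_e=\mathrm{Cov}(U_e)/\sigma_e^2 .
\]
Then $\Gamma_e$ is well conditioned, $N_eB_e=0$, $\|D_e\|\lesssim\lambda^{-1/2}$ and $\|\Sigma_e\|=1$. For every $Y$,
\begin{equation}\label{eq:N}
\|N_e^\top Y\|\lesssim\|Y\|+\rho\|W_e^\top Y\|.
\end{equation}

\begin{lemma}\label{l:load}
For $j\in\{1,2,3\}$ we can write $\hat\Gamma_e^j-\Gamma_e=\Xi_e^jD_e$ and $\Xi_e^j=\beta_e^j+N_eM_e^j$, with the following properties. Here $Y$, $Y_e$ and $Z_e$ are thin matrices that do not depend on the Step 2 batches of fold $j$.
\begin{enumerate}
\item[(a)] $\beta_e^j=\lambda^{-1/2}(\Sigma_e\Theta_e^jG_1+W_eG_2)$ for some matrices with $\|G_1\|+\|G_2\|\lesssim1$.
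\item[(b)] $\|M_e^j\|\lesssim\sqrt{\td/n}$ and $\|Y^\top M_e^j\|\lesssim\sqrt{\tr/n}\,\|Y\|$.
\item[(c)] $\|K^{-1}\sum_eY_e^\top M_e^jZ_e\|\lesssim\tau\|Y\|_{\av}\|Z\|_{\max}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the probes, and drop $e$ where possible. The matrices $H=\Phi^\top B_e$ and $H_j=(\Phi^j)^\top B_e$ are well conditioned. The vectors $\Phi^\top X$ and $(\Phi^j)^\top X$ are sub-Gaussian with parameter $O(1)$. Their cross moment is $H\Sigma_FH_j^\top+O(\delta_0^2)$, which is well conditioned. Every batch has size at least $C_1\tr$. So by Lemma~\ref{l:conc}, every $\hat J_l$ is well conditioned and $\|I-\hat J_l\hat J_*^{-1}\|\le1/4$.

Put $L=\Gamma\hat\Lambda^{1/2}$. Then $X=L\Phi^\top X+NU$, and therefore
\[
\hat C_l=L\hat J_l+N(\sigma^2\Sigma\Phi^j+\zeta_l),\qquad\zeta_l=\frac1{|\mathcal B_l|}\sum_{i\in\mathcal B_l}U_iX_i^\top\Phi^j-\sigma^2\Sigma\Phi^j .
\]
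Note that $\zeta_l$ has mean zero. The recursion becomes
$\hat L_l-L=(\hat L_{l-1}-L)(I-\hat J_l\hat J_*^{-1})+N(\sigma^2\Sigma\Phi^j+\zeta_l)\hat J_*^{-1}$. Let $\Pi_l=(I-\hat J_{l+1}\hat J_*^{-1})\cdots(I-\hat J_k\hat J_*^{-1})$, with $\Pi_k=I$. Let $S_0=\hat J_0^{-1}\Pi_0$, and $S_l=\hat J_*^{-1}\Pi_l$ for $l\ge1$. Then $\|S_l\|\lesssim4^{l-k}$ and
\[
\hat L_k-L=\sigma(\beta+NM),\qquad\beta=\sigma N\Sigma\Phi^j\sum_{l=0}^kS_l,\qquad M=\sigma^{-1}\sum_{l=0}^k\zeta_lS_l .
\]

(a) We have $\sigma\Phi^j=\lambda^{-1/2}\Theta^jG$ with $\|G\|\lesssim1$. Also $N\Sigma\Theta^j=\Sigma\Theta^j-\Gamma(\Theta^\top\Sigma\Theta^j)$, and the bracket is bounded by \eqref{eq:pair}.

(b) Lemma~\ref{l:conc} gives $\|\zeta_l\|\lesssim\sigma\sqrt{\td/|\mathcal B_l|}$ and $\|Y^\top\zeta_l\|\lesssim\sigma\|Y\|\sqrt{\tr/|\mathcal B_l|}$. Sum over $l$, using $|\mathcal B_l|\ge2^{l-k}n$.

(c) Normalize so that $\|Y\|_{\av}=\|Z\|_{\max}=1$. Fix unit vectors $x,x'$, and let $y_e=Y_ex$ and $z_e=Z_ex'$. Then $\sum_e\|y_e\|^2\le K$.

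\emph{The terms $l\ge1$.} Reveal the batches in the order $\mathcal B_*,\mathcal B_k,\dots,\mathcal B_1$. Then $S_l$ is known before $\mathcal B_l$ is revealed. Replace $S_l$ by zero if it violates the bound $\|S_l\|\lesssim4^{l-k}$, which changes nothing on our event. The sum $K^{-1}\sum_e\sum_{l\ge1}\sigma_e^{-1}y_e^\top\zeta_{e,l}S_{e,l}z_e$ is now a martingale. Each observation in batch $l$ of environment $e$ contributes an increment with conditional sub-exponential norm $O(w_{e,l})$, where $w_{e,l}=4^{l-k}\|y_e\|/(Kn_l)$. We have
\[
\sum_{e,l}n_lw_{e,l}^2\lesssim\frac1{nK},\qquad\max_{e,l}w_{e,l}\le\frac1{n\sqrt K}.
\]
Bernstein's inequality for martingales and a net over $(x,x')$, which has $e^{O(r)}$ points, bound this part by $O\big(\sqrt{\tr/(nK)}+\tr/(n\sqrt K)\big)=O(\tau)$.

\emph{The term $l=0$.} With sums over $\mathcal B_0$, write $\zeta_0=\zeta'+\zeta''$ and define $\bar J$ by
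\[
\zeta'=\frac1n\sum_iU_iF_i^\top H_j^\top,\qquad\zeta''=\Big(\frac1n\sum_iU_iU_i^\top-\sigma^2\Sigma\Big)\Phi^j,\qquad\bar J=H\Big(\frac1n\sum_iF_iF_i^\top\Big)H_j^\top .
\]
By Lemma~\ref{l:conc}, $\bar J$ is well conditioned and $\|\hat J_0-\bar J\|\lesssim\delta_0$. Decompose
\[
\zeta_0S_0=\zeta'\bar J^{-1}\Pi_0+\big[\zeta'(\hat J_0^{-1}-\bar J^{-1})+\zeta''\hat J_0^{-1}\big]\Pi_0 .
\]
Condition on all other batches and on the factors in the batches $\mathcal B_0$. The variables $\sigma_e^{-1}y_e^\top\zeta'\bar J^{-1}\Pi_0z_e$ are then independent across $e$, and sub-Gaussian with parameters $O(\|y_e\|/\sqrt n)$. With a net, the first part contributes $O(\sqrt{\tr/(nK)})$.

For the second part, apply Lemma~\ref{l:conc} with an orthonormal basis of $\col(Y_e)$. Uniformly in $x$, this gives $\|y_e^\top\zeta'\|\lesssim\sigma_e\sqrt{\tr/n}\,\|y_e\|$ and $\|y_e^\top\zeta''\|\lesssim\sigma_e\delta_0\sqrt{\tr/n}\,\|y_e\|$. So the second part contributes $O(4^{-k}\delta_0\sqrt{\tr/n})=O(\tau)$.
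\end{proof}

\begin{lemma}\label{l:forms}
Let $Y$, $Z$ and $Z'$ be families of thin matrices.
\begin{enumerate}
\item[(a)] If $Y$ and $Z$ do not depend on fold $j$, then $\|K^{-1}\sum_eY_e^\top\Xi_e^jZ_e\|\lesssim a\|Y\|_{\av}\|Z\|_{\max}$.
\item[(b)] For all $e,e'$, $\|\Theta_{e'}^\top\Xi_e^3\|\lesssim\sqrt\lambda$. If $Z$ does not depend on fold 3, then $\|K^{-1}\sum_e\Theta_{e'}^\top\Xi_e^3Z_e\|\lesssim a\|Z\|_{\max}$.
\item[(c)] If $Z$ and $Z'$ do not depend on folds 1 and 2, then $\|\langle\Xi^1Z,\Xi^2Z'\rangle\|\lesssim g\|Z\|_{\max}\|Z'\|_{\max}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:load}(a), \eqref{eq:inc} and \eqref{eq:pair} give, for all $e,e'$ and $j\ge1$,
\begin{equation}\label{eq:beta}
\|\beta_e^j\|\lesssim\frac\rho{\sqrt\lambda},\qquad\|W_{e'}^\top\beta_e^j\|+\|\Theta_{e'}^\top\beta_e^j\|\lesssim\frac1{\sqrt\lambda},\qquad\|(\beta_{e'}^1)^\top\beta_e^2\|\lesssim\frac1\lambda .
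\end{equation}

(a) Let $O_e$ be an orthonormal basis of $\col(Y_e)$. Applying \eqref{eq:inc} to $\Sigma_eO_e$ gives $\|(\beta_e^j)^\top Y_ex\|\lesssim\lambda^{-1/2}\|Y_ex\|$ for all $x$. By Cauchy--Schwarz, the $\beta$ part is $O(\lambda^{-1/2}\|Y\|_{\av}\|Z\|_{\max})$. For the $M$ part, use Lemma~\ref{l:load}(c) and $\|N^\top Y\|_{\av}\lesssim\rho\|Y\|_{\av}$.

(b) We have $\|W_e^\top\Theta_{e'}\|\lesssim1$ by Lemma~\ref{l:probe}. So \eqref{eq:N} gives $\|N_e^\top\Theta_{e'}\|\lesssim\rho\lesssim\sqrt\lambda$. Both claims now follow from \eqref{eq:beta} and Lemma~\ref{l:load}(b),(c).

(c) By \eqref{eq:N} and \eqref{eq:beta}, $\|N_e^\top\beta_{e'}^j\|\lesssim\rho/\sqrt\lambda$. By \eqref{eq:N}, Lemma~\ref{l:load}(b) and \eqref{eq:ag},
\[
\|N_e^\top N_{e'}M_{e'}^j\|\lesssim\|M_{e'}^j\|+\|\Theta_{e'}^\top M_{e'}^j\|+\rho\|(N_{e'}^\top W_e)^\top M_{e'}^j\|\lesssim\sqrt{\td/n}+\rho^2\sqrt{\tr/n}\lesssim\sqrt{\td/n}.
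\]
Normalize so that $\|Z\|_{\max}=\|Z'\|_{\max}=1$, and split
\[
\langle\Xi^1Z,\Xi^2Z'\rangle=\langle\Xi^1Z,NM^2Z'\rangle+\langle NM^1Z,\beta^2Z'\rangle+\langle\beta^1Z,\beta^2Z'\rangle .
\]
In the first term, centre only the first argument. Apply Lemma~\ref{l:load}(c) with $j=2$ and $Y_e=N_e^\top(\Xi_e^1Z_e-\overline{\Xi^1Z})$, which does not depend on fold 2. This gives $O(\tau\sqrt{\td/n}+\tau\rho/\sqrt\lambda)$. In the second term, centre only the second argument and use $j=1$, which gives $O(\tau\rho/\sqrt\lambda)$. The third term is $O(1/\lambda)$ by \eqref{eq:beta}. Finally, $\tau\rho/\sqrt\lambda+1/\lambda\le a^2$.
\end{proof}

\subsection{Step 3: the search space}

The target is the family $v^0_e=\Theta_e^\top B\in\R^{r_e\times r_\I}$. It satisfies
\begin{equation}\label{eq:v0}
\Gamma_ev_e^0=B,\qquad\|D_ev_e^0\|=\sigma_e\|\Phi_e^\top B\|\lesssim1,\qquad\nu_{\min}(v_e^0)\gtrsim\sqrt\lambda .
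\end{equation}

\begin{lemma}\label{l:search}
We have $m\lesssim r$ and $\|V\|_{\max}\lesssim1$. There is $\tilde x\in\R^{m\times r_\I}$, not depending on folds 1 and 2, with
\[
\|V\tilde x-v^0\|_{\max}\lesssim a,\qquad\|DV\tilde x\|_{\max}\lesssim1,\qquad\nu_{\min}(\tilde x)\gtrsim\sqrt\lambda .
\]
\end{lemma}

\begin{proof}
The blocks $\Theta_{e'}^\top\hat\Gamma_e^3=\Theta_{e'}^\top\Gamma_e+\Theta_{e'}^\top\Xi_e^3D_e$ have norm $O(1)$, by Lemmas \ref{l:probe} and \ref{l:forms}(b). Hence
\[
\|\mathcal A\|_F^2\lesssim r,\qquad\|\mathcal Av\|_{\max}\lesssim\|v\|_{\av}\quad\text{for all }v.
\]
For $v\in\mathcal V_0$ we have $\|\mathcal Av\|_{\av}\ge\|v\|_{\av}/2$. This gives $m=\dim\mathcal V_0\le4\|\mathcal A\|_F^2\lesssim r$. It also gives $\|\mathcal Av\|_{\max}\lesssim\|\mathcal Av\|_{\av}$ on $\mathcal V_0$, which means that $\|V\|_{\max}\lesssim1$.

By \eqref{eq:v0}, $(\mathcal Av^0-v^0)_{e'}=K^{-1}\sum_e\Theta_{e'}^\top\Xi_e^3D_ev_e^0$. So $\|\mathcal Av^0-v^0\|_{\max}\lesssim a$ by Lemma~\ref{l:forms}(b). Let $P_0$ be the orthogonal projection onto $\mathcal V_0$. The definition of $\mathcal V_0$ gives $\|(I-P_0)v^0\|_{\av}\le2\|(I-\mathcal A)v^0\|_{\av}\lesssim a$.

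Define $\tilde x$ by $V\tilde x=\mathcal AP_0v^0$. Then $V\tilde x-v^0=(\mathcal Av^0-v^0)-\mathcal A(I-P_0)v^0$, which proves the first bound. The other two follow from it, \eqref{eq:v0} and $a\le\sqrt\lambda\,\delta_1$.
\end{proof}

\subsection{Step 4: the alignment}

\begin{lemma}\label{l:align}
The $r_\I$ smallest eigenvalues of $\hat{\mathcal L}$ are at most $O(\epsilon\delta_1)$, and the others are $\gtrsim\epsilon$. Moreover, $\|(I-\hat O\hat O^\top)\tilde x\|\lesssim\sqrt\lambda\,\delta_1$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\langle\Gamma V,\Gamma V\rangle$ and $\mathcal L_\epsilon=\mathcal L+\epsilon I$.

\emph{The spectrum of $\mathcal L$.} The family $\Gamma v^0$ is constant in $e$, so Lemma~\ref{l:search} gives $\|\mathcal L^{1/2}\tilde x\|\lesssim a$. Hence $\mathcal L$ has at least $r_\I$ eigenvalues of size $O(a^2/\lambda)=O(\epsilon\delta_1^2)$.

Next, take a unit vector $x\perp\col(\tilde x)$. Write the average of the vectors $\Gamma_eV_ex$ as $w=Bz+w_\perp$, with $w_\perp\perp\col(B)$. Then $\|z\|\lesssim\lambda^{-1/2}$. Since $\Gamma_eV_ex\in\col(B_e)$, Condition~\ref{c:gap} gives
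\[
x^\top\mathcal Lx\ge\frac1K\sum_e\mathrm{dist}\big(w,\col(B_e)\big)^2=\frac1K\sum_e\|(I-P_{\Hh,e})w_\perp\|^2\ge\epsilon\|w_\perp\|^2 .
\]
Consequently,
\[
\|Vx-v^0z\|_{\av}^2\lesssim\frac1K\sum_e\|\Gamma_eV_ex-Bz\|^2=x^\top\mathcal Lx+\|w_\perp\|^2\le\frac2\epsilon\,x^\top\mathcal Lx .
\]
It follows that $1\le\|x-\tilde xz\|\lesssim(x^\top\mathcal Lx/\epsilon)^{1/2}+a/\sqrt\lambda$, and so $x^\top\mathcal Lx\gtrsim\epsilon$. By the Courant--Fischer theorem, all but $r_\I$ eigenvalues of $\mathcal L$ are $\gtrsim\epsilon$.

\emph{The perturbation.} Let $x$ and $x'$ be thin matrices with $m$ rows that do not depend on folds 1 and 2, and put $|x|=\|DVx\|_{\max}$. Substitute $\hat\Gamma^j=\Gamma+\Xi^jD$ in $\hat{\mathcal L}$. For the terms linear in $\Xi$, apply Lemma~\ref{l:forms}(a) with $Y$ equal to the centred family $\Gamma Vx$ or $\Gamma Vx'$. For the quadratic term, apply Lemma~\ref{l:forms}(c). We obtain
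\[
\|x^\top(\hat{\mathcal L}-\mathcal L)x'\|\lesssim a\|\mathcal L^{1/2}x\|\,|x'|+a\,|x|\,\|\mathcal L^{1/2}x'\|+g\,|x|\,|x'| .
\]
We have $|\mathcal L_\epsilon^{-1/2}|\lesssim(\lambda\epsilon)^{-1/2}$ and $|\tilde x|\lesssim1$. Take $x=\mathcal L_\epsilon^{-1/2}$, first with $x'=x$ and then with $x'=\tilde x$. By \eqref{eq:ag},
\begin{equation}\label{eq:rel}
\|\mathcal L_\epsilon^{-1/2}(\hat{\mathcal L}-\mathcal L)\mathcal L_\epsilon^{-1/2}\|\lesssim\delta_1,\qquad
\|\mathcal L_\epsilon^{-1/2}\hat{\mathcal L}\tilde x\|\lesssim a+\frac{a^2+g}{\sqrt{\lambda\epsilon}}\lesssim\sqrt{\lambda\epsilon}\,\delta_1 .
\end{equation}
The first bound places $\hat{\mathcal L}+\epsilon I$ between $(1-O(\delta_1))\mathcal L_\epsilon$ and $(1+O(\delta_1))\mathcal L_\epsilon$ in the semidefinite order. This proves the claims about the eigenvalues, and so $\hat r_\I=r_\I$.

On $\col(\hat O)^\perp$ every eigenvalue $s$ of $\hat{\mathcal L}$ satisfies $\sqrt{s+\epsilon}/s\lesssim\epsilon^{-1/2}$. Together with \eqref{eq:rel}, this gives
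\[
\|(I-\hat O\hat O^\top)\tilde x\|\lesssim\epsilon^{-1/2}\|(\hat{\mathcal L}+\epsilon I)^{-1/2}\hat{\mathcal L}\tilde x\|\lesssim\epsilon^{-1/2}\|\mathcal L_\epsilon^{-1/2}\hat{\mathcal L}\tilde x\|\lesssim\sqrt\lambda\,\delta_1.\qedhere
\]
\end{proof}

\subsection{Step 5: the factors}

Let $G=\hat O^\top\tilde x$. By Lemmas \ref{l:search} and \ref{l:align}, $G$ is invertible and $\|V\hat OG-v^0\|_{\max}\lesssim\sqrt\lambda\,\delta_1$. Write the well-conditioned matrix $H_e=\Phi_e^\top B_e$ as $[H_{\I,e},H_{\Hh,e}]$, so that $H_{\I,e}=\hat\Lambda_e^{-1/2}v_e^0$. Then
\begin{equation}\label{eq:h}
\|\hat h_eG-H_{\I,e}\|\lesssim\sqrt\lambda\,\delta_1/\nu_e=\sqrt{\omega_e}\,\delta_1=:\eta_e .
\end{equation}
The normalization in Step 4 changes $G$ by a factor common to all environments and preserves \eqref{eq:h}. After it, $\hat h_{e_*}$ has orthonormal columns. By Lemma~\ref{l:probe}, $\nu_{e_*}\gtrsim\max_e\nu_e\ge\sqrt\lambda$, so $\eta_{e_*}\lesssim\delta_1$. Thus \eqref{eq:h} at $e_*$ shows that the new $G$ is well conditioned. Set $Q_\I=G^{-1}$.

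Fix $e$ with $\eta_e\le1/C_1$, and drop it from the notation. We have $\Phi^\top X=HF+\Phi^\top U$, and $\Phi^\top U$ is sub-Gaussian with parameter $O(\delta_0)$.

\emph{Heterogeneous factors.} The matrix $\hat h_\perp^\top H$ is well conditioned, and $\|\hat h_\perp^\top H_\I\|\lesssim\eta$ by \eqref{eq:h}. Hence $Q_\Hh=(\hat h_\perp^\top H_\Hh)^{-1}$ exists and is well conditioned. The error equals $Q_\Hh\hat h_\perp^\top(H_\I F_\I+\Phi^\top U)$, which is sub-Gaussian with parameter $O(\eta+\delta_0)$.

\emph{Invariant factors.} Let $\psi(h,\Omega)=(h^\top\Omega^{-1}h)^{-1}h^\top\Omega^{-1}$. Then $Q_\I\hat\Phi_\I^\top=\psi(\hat hG,\hat\Omega)\Phi^\top$. The map $\psi$ is bounded and Lipschitz in operator norm when $h$ is well conditioned and $\Omega$ is positive definite and well conditioned. Because $\Sigma_F$ is block diagonal,
\[
\psi(H_\I,H\Sigma_FH^\top)\,H=[I_{r_\I},0].
\]
Lemma~\ref{l:conc} gives $\|\hat\Omega-H\Sigma_FH^\top\|\lesssim\sqrt{\tr/n}+\delta_0^2$. With \eqref{eq:h}, the error is therefore sub-Gaussian with parameter $O(\eta+\sqrt{\tr/n}+\delta_0)$. \qed

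\section{Proof of Theorem \ref{t:lower}}

It suffices to treat the terms of $\delta_b^\star$ one at a time. Put $s=4\sqrt\lambda$. In every model below, $F_e$ and $U_e$ are independent centred Gaussian vectors. Their covariances are identities unless stated otherwise. The letter $c$ denotes small universal constants.

\subsection{A reduction to testing}

For $\Delta\in\R^{r_\Hh\times r_\I}$ with $\|\Delta\|\le1$, define complementary orthonormal frames in $\R^r$ by
\[
O_\I(\Delta)=\begin{bmatrix}I\\\Delta\end{bmatrix}(I+\Delta^\top\Delta)^{-1/2},\qquad
O_\Hh(\Delta)=\begin{bmatrix}-\Delta^\top\\I\end{bmatrix}(I+\Delta\Delta^\top)^{-1/2},
\]
and let $P_\Delta=O_\Hh(\Delta)O_\Hh(\Delta)^\top$. The identity $O_\Hh(\Delta')^\top O_\I(\Delta)=(I+\Delta'\Delta'^\top)^{-1/2}(\Delta-\Delta')(I+\Delta^\top\Delta)^{-1/2}$ gives
\begin{equation}\label{eq:graph}
\|P_\Delta-P_{\Delta'}\|\ge\tfrac12\|\Delta-\Delta'\|,\qquad\|P_\Delta-P_{\Delta'}\|_F^2\le2\|\Delta-\Delta'\|_F^2 .
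\end{equation}
Let $p=r_\I\vee r_\Hh\ge r/2$. Take a $1/16$-separated subset of the unit ball of $\R^p$ with at least $16^p$ points. Place each point in the first row or the first column of $\Delta$, whichever has length $p$, and fill the rest with zeros. Call the resulting set of matrices $\mathcal D$.

\begin{lemma}\label{l:fano}
Let $0<\theta\le1$ and $|\gamma|\theta\le1$. For each $\Delta\in\theta\mathcal D$, consider a prior on models that gives mass at least $0.99$ to $\mathcal P(\lambda,\epsilon,\omega)$. Assume that:
\begin{enumerate}
\item[(i)] the marginal laws of the data have pairwise Kullback--Leibler divergences at most $p/10$;
\item[(ii)] $X_1=\Lambda\xi+U_1$, where $\Lambda$ is one fixed matrix and $\mathrm{Cov}(\xi)\succeq I_r/4$;
\item[(iii)] $F_{b,1}=M\xi$, where $\nu_{\min}(M)\ge1/2$ and the row space of $M$ is $\col(O_b(\gamma\Delta))$.
\end{enumerate}
Then for any estimator there is a model in the class under which $\ell_b(\hat\Phi)\ge c|\gamma|\theta$ with probability at least $1/2$.
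\end{lemma}

\begin{proof}
Let $\hat P$ and $P$ project onto the row spaces of $\hat\Phi^\top\Lambda$ and $M$. By (ii), $\inf_Q\|Q\hat\Phi^\top\Lambda-M\|\le2\ell_b$. By (iii), $\|(I-\hat P)P\|\le4\ell_b$. The rank of $\hat P$ is at most that of $P$, so if $4\ell_b<1$ the ranks are equal and $\|\hat P-P\|\le4\ell_b$. By \eqref{eq:graph}, the candidates for $P$ are $|\gamma|\theta/32$-separated. Thus $\hat P$ determines $\Delta$ whenever $\ell_b<|\gamma|\theta/256$.

By Fano's inequality, every test errs with average probability at least $1-(p/10+\log2)/(p\log16)>0.7$. Subtract the prior mass outside the class.
\end{proof}

\subsection{The single-environment terms}

Take mutually orthogonal frames $W_\I$, $W_1$, $W_2$ in $\R^d$ with $r_\I$, $r_\Hh$, $r_\Hh$ columns. In the \emph{base model}, $B=sW_\I$, and $A_e$ equals $sW_1$ for odd $e$ and $sW_2$ for even $e$. Its gap is at least $1/3$.

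\paragraph{The term $\lambda^{-1/2}$.} In the base model, every factor has conditional variance $1/(1+s^2)$ given $X_1$. So $\ell_b\ge(1+s^2)^{-1/2}$ for every $\Phi$.

\paragraph{The term $\sqrt{d/n}/\lambda$.} Let $w\sim\mathcal N(0,I/d')$ on the orthogonal complement of the three frames, which has dimension $d'\ge d/2$. Replace the first column of $A_1$ by $s(w_\I+w)$, where $w_\I$ is the first column of $W_\I$. With probability at least $0.99$ we have $\|w\|\in[1/2,2]$. Then $\nu_1\ge s/3$, the gap is at least $1/3$, and the model is in the class.

Suppose $\ell_b(\hat\Phi)<\ell\le1/4$, and consider the first coordinate of the block $b$. There is $\phi\in\col(\hat\Phi)$ with $\|\phi\|\le\ell$ such that $s\phi^\top w_\I$ and $s\phi^\top(w_\I+w)$ are within $1/4$ of $1$ and $0$, in one order or the other. So $s|\phi^\top w|\ge1/2$. If $\hat P$ projects onto $\col(\hat\Phi)$, this gives $\ell\ge1/(2s\|\hat Pw\|)$.

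Given the data and all the factors, $w$ is Gaussian with covariance at most $I/d'$. Its posterior mean has expected squared norm at most $26ns^2/d'$. Hence $\E\|\hat Pw\|^2\le(26ns^2+r)/d'\lesssim n\lambda/d$. By Markov's inequality, $\ell_b\ge c(1\wedge\sqrt{d/n}/\lambda)$ with probability at least $0.9$ under the prior. Subtract the prior mass outside the class.

\paragraph{The term $\sqrt{r/n}$ for $b=\I$.} In the base model, replace $A_1$ by $s(W_1+W_\I\Delta^\top)$ for $\Delta\in\theta\mathcal D$. The gap is unchanged and $\nu_1\ge s/2$. We have $X_1=s[W_\I,W_1]\xi+U_1$, where $\xi$ stacks $F_{\I,1}+\Delta^\top F_{\Hh,1}$ and $F_{\Hh,1}$. Thus $F_{\I,1}=[I,-\Delta^\top]\xi$. The divergence between two laws of $\xi$ is $\|\Delta-\Delta'\|_F^2/2\le2\theta^2$. Apply Lemma~\ref{l:fano} with $\gamma=-1$ and $\theta=c\sqrt{r/n}$.

\subsection{The separation terms}\label{s:sep}

Write $\R^d=\R^r\oplus\R^{d-r}$. Let $\theta\le\omega^{-1/2}$ and $\Delta\in\theta\mathcal D$, and abbreviate $O_b=O_b(\Delta)$. In every environment, $\xi\sim\mathcal N(0,I_r)$. For $e\ge2$, set
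\[
X_e=\Lambda_e\xi+U_e,\qquad\Lambda_e=s\begin{bmatrix}I_r\\G_eO_\Hh^\top\end{bmatrix},\qquad F_{\I,e}=O_\I^\top\xi,\qquad F_{\Hh,e}=O_\Hh^\top\xi .
\]
Here $G_e=0$ for odd $e$. For even $e$, the matrix $G_e\in\R^{(d-r)\times r_\Hh}$ will satisfy $\nu_{\min}(G_e)^2\ge12\epsilon$. The shared loading is $B=s[O_\I^\top,0]^\top$, and $\nu_e\ge s$.

In the first environment, let $D=\mathrm{diag}(I_{r_\I},\omega^{-1/2}I_{r_\Hh})$ and $T=D^{-1}O_\I$. Set
\[
X_1=s\begin{bmatrix}D\\0\end{bmatrix}\xi+U_1,\qquad\mathrm{Cov}(U_1)=I/\omega,\qquad F_{\I,1}=(T^\top T)^{-1}T^\top\xi,\qquad F_{\Hh,1}=O_\Hh(\sqrt\omega\Delta)^\top\xi .
\]
The singular values of $T$ lie in $[1,\sqrt2]$, and $\col(T)=\col(O_\I(\sqrt\omega\Delta))$. So $\xi=TF_{\I,1}+O_\Hh(\sqrt\omega\Delta)F_{\Hh,1}$, the two blocks are uncorrelated, and the loading of $F_{\I,1}$ is $B$. Also $\nu_1\ge s/\sqrt\omega$, so the constraints on $\lambda$ and $\omega_e$ hold. The law of $X_1$ does not depend on $\Delta$. Conditions (ii) and (iii) of Lemma~\ref{l:fano} hold for both blocks with $\gamma=\sqrt\omega$.

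To check the gap, pair each even $e$ with $e-1$. The largest cosine between their heterogeneous spaces is at most $(1+12\epsilon)^{-1/2}\le1-3\epsilon$. Hence $\|P_{\Hh,e-1}+P_{\Hh,e}\|\le2-3\epsilon$. There are at least $K/3$ pairs, so Condition~\ref{c:gap} holds. It remains to choose $G_e$ and verify (i).

\paragraph{The term $\sqrt\omega/(\lambda\sqrt\epsilon)$.} For even $e$, take $G_e=\sqrt{12\epsilon}\,[I_{r_\Hh},0]^\top$. Since $\|O_\Hh(\Delta)-O_\Hh(0)\|\le2\theta$, the matrix $\Lambda_e\Lambda_e^\top$ differs from its value at $\Delta=0$ by at most $2s^2\sqrt{12\epsilon}\,\theta$. This is at most $1/4$ for $\theta=\omega^{-1/2}\wedge c/(\lambda\sqrt\epsilon)$. For even $e$, let $\mathrm{Cov}(U_e)$ be $I/2$ minus this difference. Then the law of the data does not depend on $\Delta$, and Lemma~\ref{l:fano} applies.

\paragraph{The two terms involving $K$.} For even $e$, draw the entries of $G_e$ independently from $\mathcal N(0,48\epsilon/(d-r))$. Since $d\ge C(r+\log K)$, the standard bound on the smallest singular value of a Gaussian matrix gives $\nu_{\min}(G_e)^2\ge12\epsilon$ for all even $e$, with probability at least $0.99$.

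Reveal the vectors $\xi$, whose law does not depend on $\Delta$. In an even environment, stack them as the rows of $\boldsymbol\xi\in\R^{26n\times r}$. Only the last $d-r$ columns of its data matrix depend on $\Delta$. Given $\boldsymbol\xi$, these are independent with law $\mathcal N(0,I+v\boldsymbol\xi P_\Delta\boldsymbol\xi^\top)$, where $v=48\epsilon s^2/(d-r)$.

Let $h=v\|\boldsymbol\xi\|^2$. This law is obtained from $\mathcal N(0,I_r+hP_\Delta)$ by multiplying by $\boldsymbol\xi/\|\boldsymbol\xi\|$ and adding independent $\mathcal N(0,I-\boldsymbol\xi\boldsymbol\xi^\top/\|\boldsymbol\xi\|^2)$ noise. By data processing and \eqref{eq:graph}, each column contributes at most
\[
\mathrm{KL}\big(\mathcal N(0,I+hP_\Delta)\,\|\,\mathcal N(0,I+hP_{\Delta'})\big)=\frac{h^2}{4(1+h)}\|P_\Delta-P_{\Delta'}\|_F^2\le2(h\wedge h^2)\theta^2 .
\]
Because $n\ge r$, we have $\E\|\boldsymbol\xi\|^4\lesssim n^2$. With $\bar h=n\lambda\epsilon/d$, the total divergence is therefore $O(Kd(\bar h\wedge\bar h^2)\theta^2)$. It is at most $p/10$ for
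\[
\theta=\frac1{\sqrt\omega}\wedge c\left(\sqrt{\frac r{nK\lambda\epsilon}}+\frac1{n\lambda\epsilon}\sqrt{\frac{dr}K}\right).
\]
Lemma~\ref{l:fano} completes the proof. \qed

\end{document}
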